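\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\fr}{\mathfrak}
\newcommand{\gC}{\mathfrak g_{\mathbb C}}
\newcommand{\GC}{G_{\mathbb C}}
\newcommand{\Cinf}{\mathscr C^\infty}
\newcommand{\OO}{\mathcal O}
\newcommand{\Wedge}{{\textstyle\bigwedge}}

\title[Involutive structures with finite-dimensional cohomology]{Left-invariant involutive structures with finite-dimensional cohomology on compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

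\begin{abstract}
We show that a left-invariant elliptic structure of any rank on a compact connected Lie group lies between a parabolic subalgebra and its derived algebra, and that left-invariant forms compute its cohomology. We then determine all left-invariant involutive structures whose cohomology is left-invariant, or merely finite-dimensional, in every bidegree. They are the structures of this parabolic type whose toral part satisfies a division condition. In corank at most one, the bidegrees $(0,q)$ already force this conclusion. In particular, every CR structure of type CR1 has infinite-dimensional cohomology.
\end{abstract}

\maketitle

\section{Introduction}

The obstructions to solving a system of complex vector fields are recorded by the cohomology of the corresponding involutive structure \cite{BCH}. For an invariant system on a compact Lie group, one hopes to compute this cohomology from the Lie algebra alone. This paper determines when that is possible.

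Let $G$ be a compact connected Lie group with Lie algebra $\fr g$. A left-invariant involutive structure on $G$ is given by a complex subalgebra $\fr v\subset\gC$. Its \emph{corank} is the codimension of $\fr v+\overline{\fr v}$ in $\gC$, and it is \emph{elliptic} if its corank is zero. The structure has smooth cohomology spaces $H^{p,q}(G,\fr v)$, recalled in Section~\ref{sec:prelim}, and we write $H^q(G,\fr v)=H^{0,q}(G,\fr v)$. The left-invariant forms are a finite-dimensional subcomplex, and they give an injective map
\begin{equation}\label{eq:map}
H^{p,q}(\fr v)\longrightarrow H^{p,q}(G,\fr v).
\end{equation}
The problem of deciding when \eqref{eq:map} is onto is raised in \cite{Ar,Ja1,DJ}. For $p=0$ and all $q$, surjectivity is known for:
\begin{itemize}
\item the de Rham structure \cite{CE} and complex structures \cite{Pi};
\item elliptic structures that generate a closed subgroup of the complexification $\GC$ \cite{Ja1,Ja2};
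\item elliptic structures of minimal rank on groups of odd dimension \cite{DJ};
\item CR structures of hypersurface type satisfying a division condition \cite{JJNW};
\item globally hypoelliptic, essentially real structures \cite{AFJR}.
\end{itemize}

The closest work to ours is that of Drei and Jahnke \cite{DJ}. They prove that an elliptic structure of minimal rank is the sum of a subspace of a Cartan subalgebra and the positive root spaces, and they reduce its cohomology to a maximal torus. In higher rank, the Borel subalgebra must be replaced by a parabolic one.

A parabolic subalgebra $\fr p\subset\gC$, possibly $\gC$ itself, decomposes as
\[
\fr p=\fr z_\C\oplus\fr k_\C\oplus\fr u,\qquad [\fr p,\fr p]=\fr k_\C\oplus\fr u .
\]
Here $\fr z$ and $\fr k$ are the center and the derived algebra of $\fr l=\fr p\cap\fr g$, and $\fr u$ is the nilpotent radical. Let $\widehat Z\subset i\fr z^*$ be the character lattice of the torus $Z=\exp\fr z$.

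\begin{dfn}
We say that $\fr v$ is of \emph{parabolic type} if $[\fr p,\fr p]\subset\fr v\subset\fr p$ for some parabolic subalgebra $\fr p$, that is, if
\begin{equation}\label{eq:dec}
\fr v=\fr e\oplus\fr k_\C\oplus\fr u,\qquad \fr e\subset\fr z_\C .
\end{equation}
We call $\fr e$ the \emph{toral part} of $\fr v$. It satisfies the \emph{division condition} if there are $c,s>0$ such that
\begin{equation}\tag{DC}
\|\mu|_{\fr e}\|\ge c\,|\mu|^{-s}\qquad\text{for all }\mu\in\widehat Z\setminus\{0\}.
\end{equation}
\end{dfn}

When $\fr p$ is a Borel subalgebra, (DC) is the condition used in \cite{JJNW}. Our first result removes the assumptions on rank and dimension from the decomposition in \cite{DJ}.

\begin{thm}\label{thm:dec}
A subalgebra $\fr v\subset\gC$ is elliptic if and only if it is of parabolic type and its toral part satisfies $\fr e+\overline{\fr e}=\fr z_\C$. In this case \textup{(DC)} holds.
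\end{thm}

The main theorem makes no assumption on $\fr v$.

\begin{thm}\label{thm:main}
Let $G$ be a compact connected Lie group and let $\fr v\subset\gC$ be any subalgebra. The following are equivalent:
\begin{enumerate}
\item[(a)] the map \eqref{eq:map} is an isomorphism for all $p,q$;
\item[(b)] $H^{p,q}(G,\fr v)$ is finite-dimensional for all $p,q$;
\item[(c)] $\fr v$ is of parabolic type and its toral part satisfies \textup{(DC)}.
\end{enumerate}
When they hold,
\begin{equation}\label{eq:formula}
H^q(G,\fr v)\cong\bigoplus_{a+b=q}\Wedge^a\fr e^*\otimes H^b(\fr k_\C).
\end{equation}
\end{thm}

Together, the two theorems settle the elliptic case, with no closedness hypothesis.

\begin{cor}\label{cor:ell}
For every left-invariant elliptic structure on a compact connected Lie group, \eqref{eq:map} is an isomorphism in every bidegree, and \eqref{eq:formula} holds.
\end{cor}

Condition (b) involves all values of $p$. For the following classes, which contain every structure in the list above, $p=0$ is enough.

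\begin{thm}\label{thm:row}
Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $\fr v$ is normalized by a Cartan subalgebra of $\gC$;
\item[(ii)] $\fr v$ has corank at most one;
\item[(iii)] $\fr v$ is Levi-flat, that is, $\fr v+\overline{\fr v}$ is a subalgebra.
\end{enumerate}
If $H^q(G,\fr v)$ is finite-dimensional for every $q$, then conditions \textup{(a)--(c)} of Theorem~\ref{thm:main} hold.
\end{thm}

Charbonnel and Khalgui \cite{CK} divide the left-invariant CR structures of hypersurface type into two types, CR0 and CR1. Jacobowitz, Jahnke, Novelli and Wehler \cite{JJNW} prove that a CR0 structure has finite-dimensional total cohomology exactly when (DC) holds, and they ask whether the cohomology of a CR1 structure is always infinite-dimensional. Case (ii) answers their question.

\begin{cor}\label{cor:cr1}
If $\fr v$ is of type \textup{CR1}, then $H^q(G,\fr v)$ is infinite-dimensional for some $q$.
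\end{cor}

We do not know whether Theorem~\ref{thm:row} remains true without any of the hypotheses (i)--(iii); see Remark~\ref{rmk:open}.

Theorem~\ref{thm:dec} comes from the normalizer argument that Tits \cite{Ti} used for compact complex homogeneous spaces, whose classification goes back to Wang \cite{Wa}. The implication (c)$\Rightarrow$(a) follows Bott \cite{Bott} in reducing to a flag manifold. The main new step is that (b) forces $\fr v$ to be of parabolic type. To prove it, we pass to an algebraic homogeneous space of $\GC$ and show that this space is complete. We use the Koszul complex of a vector field, as Carrell and Lieberman \cite{CL} did on compact manifolds, followed by an Euler characteristic computation.

Section~\ref{sec:prelim} fixes notation and relates smooth, Lie algebra and sheaf cohomology. Section~\ref{sec:dec} proves Theorem~\ref{thm:dec}, and Section~\ref{sec:par} treats structures of parabolic type. Section~\ref{sec:hom} gives three completeness criteria for homogeneous spaces. The remaining statements are deduced in Section~\ref{sec:end}.

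\section{Preliminaries}\label{sec:prelim}

For a Lie algebra $\fr h$ and an $\fr h$-module $A$, let $C^\bullet(\fr h,A)=\Wedge^\bullet\fr h^*\otimes A$ be the Chevalley--Eilenberg complex, with differential $d$ and cohomology $H^\bullet(\fr h,A)$. An element $Y\in\fr h$ acts on this complex by $d\iota_Y+\iota_Yd$. The Hochschild--Serre spectral sequence \cite{HS} gives, for an ideal $\fr a\subset\fr h$,
\begin{equation}\label{eq:HS}
H^\bullet(\fr a,A)=0\quad\Longrightarrow\quad H^\bullet(\fr h,A)=0 .
\end{equation}

Let $\gC$ act on $\Cinf(G)$ by left-invariant vector fields, and put $E^p=\Wedge^p(\gC/\fr v)^*$. The complex of $(p,\bullet)$-forms of the structure is the $p$-th graded piece of the de Rham complex, filtered by the powers of the ideal of forms that vanish on $\fr v$. In a left-invariant frame it is $C^\bullet(\fr v,\Cinf(G)\otimes E^p)$, up to the sign of $d$. Thus
\[
H^{p,q}(G,\fr v)=H^q(\fr v,\Cinf(G)\otimes E^p),\qquad H^{p,q}(\fr v)=H^q(\fr v,E^p).
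\]
We have $\Cinf(G)=\C\oplus\Cinf_0(G)$ as $\gC$-modules, where the second summand consists of the functions of mean zero. Hence \eqref{eq:map} is injective, with cokernel $H^q(\fr v,\Cinf_0(G)\otimes E^p)$.

\begin{rmk}\label{rmk:filt}
Let $\fr h\subset\gC$ be a subalgebra with $[\fr h,\fr h]\subset\fr v\subset\fr h$. Then
\[
0\to(\gC/\fr h)^*\to(\gC/\fr v)^*\to(\fr h/\fr v)^*\to0
\]
is an exact sequence of $\fr h$-modules whose last term is a trivial module. So $E^p$ contains $\Wedge^p(\gC/\fr h)^*$, and the quotient has a finite filtration by $\fr h$-modules with graded pieces of the form $\Wedge^j(\gC/\fr h)^*$, $j<p$.
\end{rmk}

Fix an invariant inner product on $\fr g$. Given a maximal torus $\T$ with Lie algebra $\fr t$, we write $\Delta$ for the roots, $\gC^\alpha$ for the root spaces, $\Delta_+$ for a positive system, $\rho$ for its half-sum and $W$ for the Weyl group. The irreducible representation of $G$ with highest weight $\lambda$ is $V_\lambda$.

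The group $G$ acts transitively on the Borel subalgebras of $\gC$. So, given a parabolic subalgebra $\fr p$, we may choose $\T$ and $\Delta_+$ such that $\fr p$ contains $\fr t_\C$ and the positive root spaces. Let $P\subset\GC$ and $L,K\subset G$ be the connected subgroups with Lie algebras $\fr p$, $\fr l$, $\fr k$. Then $L=ZK$ is compact and $G/L=\GC/P$.

\begin{thm}[Bott \cite{Bott}, Kostant \cite{Kos}]\label{thm:BK}
Let $\mu$ be a character of $L$. If $\mu+\rho$ is singular, the line bundle $\GC\times_P\C_{-\mu}$ has no cohomology. If $\mu+\rho$ is regular and $\lambda+\rho$ is its dominant $W$-conjugate, then the total cohomology of this line bundle is $V_\lambda^*$, and $\C_\mu$ occurs in the $L$-module $H^\bullet(\fr u,V_\lambda)$.
\end{thm}

Since $\rho$ is regular, $k\mu+\rho$ is singular for at most $|\Delta_+|$ integers $k$.

\begin{dfn}
Let $\fr h\subset\gC$ be a subalgebra. A finite-dimensional $\fr h$-module $E$ is \emph{almost acyclic} if $H^\bullet(\fr h,V_\lambda\otimes E)=0$ for all but finitely many $\lambda$.
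\end{dfn}

If two terms of a short exact sequence are almost acyclic, so is the third. By \eqref{eq:HS}, an $\fr h$-module that is almost acyclic for an ideal of $\fr h$ is almost acyclic for $\fr h$. The next lemma is a standard use of Fourier analysis; compare \cite{Ar}.

\begin{lem}\label{lem:fourier}
Let $E$ be a finite-dimensional $\fr v$-module such that $H^\bullet(\fr v,\Cinf(G)\otimes E)$ is finite-dimensional. Then $E$ is almost acyclic. Moreover, there are $C,s>0$ such that, for all but finitely many $\lambda$,
\begin{equation}\label{eq:est}
\|u\|\le C(1+|\lambda|)^s\|du\|
\end{equation}
whenever $u\in C^q(\fr v,V_\lambda\otimes E)$ is orthogonal to the coboundaries.
\end{lem}

\begin{proof}
By the Peter--Weyl theorem, we may realize the $V_\lambda$ as mutually orthogonal subspaces of $\Cinf(G)\subset L^2(G)$, stable under right translations. The orthogonal projections onto them commute with $d$. Hence $\bigoplus_\lambda H^\bullet(\fr v,V_\lambda\otimes E)$ injects into a finite-dimensional space, and $E$ is almost acyclic.

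The range of $d$ has finite codimension in the Fr\'echet space of smooth cocycles, so it is closed. By the open mapping theorem, every coboundary $f$ has a primitive whose $L^2$ norm is bounded by a fixed Sobolev norm of $f$. Apply this to $f=du$ and project the primitive to $V_\lambda$. We obtain $u'$ with $du'=du$ and $\|u'\|\le C(1+|\lambda|)^s\|du\|$. If $H^\bullet(\fr v,V_\lambda\otimes E)=0$, then $u-u'$ is a coboundary. Thus $\|u\|^2=\langle u,u'\rangle$, which gives \eqref{eq:est}.
\end{proof}

Sheaf cohomology on $\GC/H$ below is always that of algebraic coherent sheaves.

\begin{lem}\label{lem:sheaf}
Let $H\subset\GC$ be a connected algebraic subgroup with Lie algebra $\fr h$. Let $E$ be a finite-dimensional rational $H$-module, and $\mathcal E$ the associated vector bundle on $X=\GC/H$. Then $E$ is almost acyclic for $\fr h$ if and only if $H^\bullet(X,\mathcal E)$ is finite-dimensional.
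\end{lem}

\begin{proof}
By \cite[I.4.10, I.5.12]{Jan}, $H^\bullet(X,\mathcal E)$ is the rational cohomology of $H$ with coefficients in $\C[\GC]\otimes E$. Therefore
\[
H^\bullet(X,\mathcal E)=\bigoplus_\lambda V_\lambda^*\otimes H^\bullet(H,V_\lambda\otimes E).
\]
Let $H=R\ltimes N$ be a Levi decomposition, with Lie algebras $\fr r$ and $\fr n$. For a finite-dimensional rational $H$-module $A$ one has \cite{Ho,HS}
\[
H^\bullet(H,A)=H^\bullet(\fr n,A)^R,\qquad H^\bullet(\fr h,A)\cong H^\bullet(\fr r)\otimes H^\bullet(\fr n,A)^R .
\]
These two spaces are finite-dimensional, and one vanishes exactly when the other does.
\end{proof}

\section{Decomposition of elliptic structures}\label{sec:dec}

For any subalgebra $\fr h\subset\gC$, the imaginary parts of the elements of $\fr h$ fill out $(\fr h+\overline{\fr h})\cap\fr g$. Hence
\begin{equation}\label{eq:codim}
\dim_{\mathbb R}\gC/(\fr g+\fr h)=\dim_\C\gC/(\fr h+\overline{\fr h}).
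\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Suppose that $\fr v$ is elliptic, and let $P$ be its normalizer in $\GC$. This is an algebraic subgroup, even if $\fr v$ does not generate a closed subgroup, and its Lie algebra $\fr p$ contains $\fr v$. By \eqref{eq:codim}, the $G$-orbit of the base point in $\GC/P$ is open. It is also compact, so it is all of $\GC/P$. Therefore $P$ is parabolic.

Choose $\fr t$ adapted to $\fr p$. Since $\fr v$ is an ideal of $\fr p$, it is the sum of $\fr v\cap\fr t_\C$ and some root spaces. Conjugation exchanges $\gC^\alpha$ and $\gC^{-\alpha}$, so by ellipticity $\fr v$ contains at least one of them, for each root $\alpha$. If $\gC^\alpha\subset\fr u$, then $\gC^{-\alpha}\not\subset\fr p$. It follows that $\fr u\subset\fr v$. Likewise, the ideal $\fr v\cap\fr k_\C$ of $\fr k_\C$ meets every simple factor, so it equals $\fr k_\C$. Thus $\fr v$ has the form \eqref{eq:dec}.

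For any $\fr v$ of the form \eqref{eq:dec}, we have
\[
\fr v+\overline{\fr v}=(\fr e+\overline{\fr e})\oplus\fr k_\C\oplus\fr u\oplus\overline{\fr u}.
\]
So such a $\fr v$ is elliptic exactly when $\fr e+\overline{\fr e}=\fr z_\C$. In that case, an element of $i\fr z^*$ that vanishes on $\fr e$ also vanishes on $\overline{\fr e}$, and is zero. Hence $\|\mu|_{\fr e}\|\ge c|\mu|$ on $i\fr z^*$ for some $c>0$. This implies (DC), because $\widehat Z$ is discrete.
\end{proof}

\begin{rmk}
For $\fr v$ as in \eqref{eq:dec}, $\fr v\cap\overline{\fr v}=(\fr e\cap\overline{\fr e})\oplus\fr k_\C$. If this space has dimension at most two, then $\fr k=0$ and $\fr p$ is a Borel subalgebra. Dimensions zero and one give the decompositions of \cite{Pi} and \cite{DJ}.
\end{rmk}

\section{The cohomology of structures of parabolic type}\label{sec:par}

In this section $\fr v$ has the form \eqref{eq:dec}. Put $\fr m=\fr e\oplus\fr k_\C$, so that $\fr v=\fr m\ltimes\fr u$. For a $\fr v$-module $A$, the complex $C^\bullet(\fr v,A)$ is the total complex of the double complex $C^a(\fr m,C^b(\fr u,A))$.

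\begin{lem}\label{lem:reduce}
Assume \textup{(DC)}. Let $E$ be a finite-dimensional rational $P$-module, and let $\mathscr F$ be $\Cinf(G)$ or $\Cinf_0(G)$. Then
\[
H^\bullet(\fr v,\mathscr F\otimes E)\cong H^\bullet(\fr m)\otimes H^\bullet\bigl(C^\bullet(\fr u,\mathscr F\otimes E)^L\bigr).
\]
\end{lem}

\begin{proof}
The group $L$ acts smoothly on the Fr\'echet space $\mathcal C=C^\bullet(\fr v,\mathscr F\otimes E)$, through right translations and its actions on $\fr v$ and $E$. The action commutes with $d$, and its derivative along $Y\in\fr m$ is $d\iota_Y+\iota_Yd$.

For $\mu\in\widehat Z$, let $\pi_\mu$ be the projection of $\mathcal C$ onto the $\mu$-eigenspace of $Z$. For $\mu\ne0$, (DC) provides $Y_\mu\in\fr e$ with $\mu(Y_\mu)=1$ and $|Y_\mu|\le c^{-1}|\mu|^s$. Given $f\in\mathcal C$, every seminorm of $\pi_\mu f$ decays faster than any power of $|\mu|$. Therefore
\[
hf=\sum_{\mu\ne0}\iota_{Y_\mu}\pi_\mu f
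\]
converges in $\mathcal C$, and $dh+hd=1-\pi_0$.

For $Y\in\fr k$, the operator $h_Y=\int_0^1\iota_Y\exp(tY)\,dt$ satisfies $dh_Y+h_Yd=\exp(Y)-1$. Integrate this identity against a compactly supported measure on $\fr k$ whose image under $\exp$ is the Haar measure of $K$. We find that averaging over $K$ is homotopic to the identity. The same is true of $\pi_0$, and hence of averaging over $L=ZK$. So $\mathcal C^L\hookrightarrow\mathcal C$ is a quasi-isomorphism.

Put $A^b=C^b(\fr u,\mathscr F\otimes E)$, and consider the inclusion of double complexes
\begin{equation}\label{eq:incl}
(\Wedge^a\fr m^*)^L\otimes(A^b)^L\hookrightarrow(\Wedge^a\fr m^*\otimes A^b)^L .
\end{equation}
For fixed $b$, the right side involves only the finitely many isotypic components of $A^b$ whose types occur in $\Wedge^\bullet\fr m$. The torus $Z$ acts trivially on these. Apart from $(A^b)^L$, they are therefore sums of nontrivial irreducible $\fr k_\C$-modules. By Whitehead's lemma and \eqref{eq:HS}, such modules have no $\fr m$-cohomology, and taking $L$-invariants preserves exactness.

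Thus \eqref{eq:incl} is a quasi-isomorphism for each $b$, and so also on total complexes. Finally, $(\Wedge^\bullet\fr m^*)^L=\Wedge^\bullet\fr e^*\otimes(\Wedge^\bullet\fr k_\C^*)^K$ has zero differential and equals $H^\bullet(\fr m)$.
\end{proof}

\begin{prp}\label{prp:suff}
If \textup{(DC)} holds, then \eqref{eq:map} is an isomorphism for all $p,q$, and \eqref{eq:formula} holds.
\end{prp}

\begin{proof}
Take $E=\Wedge^j(\gC/\fr p)^*$. Then $C^\bullet(\fr u,\Cinf(G)\otimes E)^L$ is the Dolbeault complex of $(j,\bullet)$-forms on $\GC/P$ \cite{Bott}. By the Hodge decomposition, its cohomology embeds equivariantly in the de Rham cohomology, on which the connected group $G$ acts trivially. Averaging over left translations therefore induces the identity on this cohomology. The kernel of the averaging projection is the direct summand $C^\bullet(\fr u,\Cinf_0(G)\otimes E)^L$, which must then be exact. Lemma~\ref{lem:reduce} gives
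\[
H^\bullet\bigl(\fr v,\Cinf_0(G)\otimes\Wedge^j(\gC/\fr p)^*\bigr)=0\qquad\text{for all }j.
\]
By Remark~\ref{rmk:filt} with $\fr h=\fr p$, we obtain $H^\bullet(\fr v,\Cinf_0(G)\otimes E^p)=0$ for all $p$. So \eqref{eq:map} is an isomorphism.

Since $H^\bullet(\GC/P,\OO)=\C$, Lemma~\ref{lem:reduce} with $E=\C$ gives $H^\bullet(G,\fr v)\cong H^\bullet(\fr m)$. This is \eqref{eq:formula}.
\end{proof}

The converse was proved for CR0 structures in \cite{JJNW}, using highest weight vectors. We use Kostant's classes, which lie in all degrees.

\begin{prp}\label{prp:DC}
If $H^q(G,\fr v)$ is finite-dimensional for every $q$, then \textup{(DC)} holds.
\end{prp}

\begin{proof}
Extend each $\mu\in\widehat Z$ by zero on $\fr k$. With $m=|Z\cap K|$, the form $m\mu$ defines a character of $L$.

Apply Lemma~\ref{lem:fourier} with $E=\C$, and call $\lambda$ exceptional if \eqref{eq:est} fails for it. There are finitely many such $\lambda$, so we can fix $k_0\geq1$ with $|km\mu+\rho|>|\lambda+\rho|$ for all $k\ge k_0$, all nonzero $\mu\in\widehat Z$ and all exceptional $\lambda$.

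Given $\mu\ne0$, choose an integer $k$ with $k_0\le k\le k_0+|\Delta_+|$ such that $\nu+\rho$ is regular, where $\nu=km\mu$. Let $\lambda+\rho$ be the dominant conjugate of $\nu+\rho$. Then $\lambda$ is not exceptional, and $1+|\lambda|\le C_1|\mu|$ with $C_1$ independent of $\mu$.

By Theorem~\ref{thm:BK}, for some $b$ there is a cocycle $u\in C^b(\fr u,V_\lambda)$ of norm one, orthogonal to the $\fr u$-coboundaries, on which $L$ acts by $\nu$. Regard $u$ as an element of bidegree $(0,b)$ in $C^b(\fr v,V_\lambda)$. The $(0,b)$-component of a $\fr v$-coboundary is a $\fr u$-coboundary, so $u$ is orthogonal to all $\fr v$-coboundaries. Moreover $du=\nu|_{\fr m}\wedge u$, which has norm $\|\nu|_{\fr e}\|$. Now \eqref{eq:est} gives
\[
1\le C\,(C_1|\mu|)^s\,(k_0+|\Delta_+|)\,m\,\|\mu|_{\fr e}\|,
\]
which is (DC).
\end{proof}

\section{Homogeneous spaces with finite-dimensional cohomology}\label{sec:hom}

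Throughout this section, $H\subset\GC$ is a connected algebraic subgroup with Lie algebra $\fr h$, and $X=\GC/H$.

\begin{prp}\label{prp:maxrank}
Suppose that $H$ contains a maximal torus of $\GC$ and that $H^\bullet(X,\OO)$ is finite-dimensional. Then $H$ is parabolic.
\end{prp}

\begin{proof}
Let $B'$ be a Borel subgroup of $H$. The fibers of $\GC/B'\to X$ are flag varieties, so $H^\bullet(\GC/B',\OO)=H^\bullet(X,\OO)$. We may thus assume that $H$ is solvable. After conjugation,
\[
\fr h=\fr t_\C\oplus\fr n,\qquad \fr n=\bigoplus_{\alpha\in\Psi}\gC^\alpha,\qquad\Psi\subset\Delta_+ ,
\]
and we must show that $\Psi=\Delta_+$.

Let $\chi_\lambda$ be the character of $V_\lambda$, and put $D=\prod_{\alpha\in\Psi}(1-e^{-\alpha})$. By the proof of Lemma~\ref{lem:sheaf}, the numbers
\[
c_\lambda=\sum_q(-1)^q\dim H^q(\fr n,V_\lambda)^{\T}=\int_\T\chi_\lambda D
\]
vanish for all but finitely many $\lambda$. So we can define the $W$-invariant trigonometric polynomials
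\[
f=\sum_\lambda c_\lambda\overline{\chi_\lambda},\qquad\delta=\prod_{\alpha\in\Delta}(1-e^\alpha),\qquad\Phi=\sum_{w\in W}wD .
\]
The Weyl integration formula gives $\int_\T\chi_\lambda f\delta=|W|c_\lambda=\int_\T\chi_\lambda\Phi$ for every $\lambda$. The $\chi_\lambda$ span the $W$-invariant trigonometric polynomials, so $\Phi=f\delta$. The constant term of $D$ is $1$, because $\Psi\subset\Delta_+$. Hence $\Phi\neq0$, and so $f\ne0$.

Let $\eta$ be the sum of the positive coroots, and give $e^\mu$ the degree $\mu(\eta)$. The degrees in a $W$-orbit add up to zero, so the top degree of $f$ is nonnegative. The top degree of $\delta$ is $2\rho(\eta)$. Top degrees add under multiplication, so $\Phi$ has an exponent of degree at least $2\rho(\eta)$.

Every exponent of $\Phi$ is a sum of at most $|\Psi|$ distinct roots. Such a sum has degree at least $2\rho(\eta)$ only if all the positive roots appear in it. Therefore $\Psi=\Delta_+$.
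\end{proof}

\begin{prp}\label{prp:hodge}
If $H^\bullet(X,\Omega_X^p)$ is finite-dimensional for every $p$, then $H$ is parabolic.
\end{prp}

\begin{proof}
Let $S$ be a maximal torus of $H$. By Proposition~\ref{prp:maxrank}, it suffices to show that $S$ is a maximal torus of $\GC$.

Choose $Y\in\operatorname{Lie}S$ such that $\exp(\C Y)$ is Zariski dense in $S$, and view $Y$ as a vector field on $X$. Its zero set is the fixed locus $F=X^S$, a smooth closed subvariety. Following \cite{CL}, consider the Koszul complex $\mathcal K=(\Omega_X^\bullet,\iota_Y)$, with $\Omega_X^p$ in degree $-p$. Restriction of forms defines a map of complexes
\begin{equation}\label{eq:koszul}
\mathcal K\longrightarrow\bigoplus_p\Omega_F^p[p],
\end{equation}
where the target has zero differential.

We claim that \eqref{eq:koszul} is a quasi-isomorphism. Away from $F$ the field $Y$ does not vanish, so $\mathcal K$ is exact. At a point of $F$ we may pass to the completed local ring and linearize the action of $S$. This gives coordinates $(y,z)$ in which $F=\{z=0\}$ and $Y=\sum a_jz_j\partial_{z_j}$, with every $a_j\ne0$. In these coordinates, $\mathcal K$ is the Koszul complex of the regular sequence $(a_jz_j)$, tensored with the exterior algebra on the $dy_i$. The claim follows.

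The hypercohomology of $\mathcal K$ is the limit of a spectral sequence whose first page consists of the spaces $H^q(X,\Omega_X^p)$. It is therefore finite-dimensional. By \eqref{eq:koszul}, it has $H^0(F,\OO)$ as a direct summand. So $F$ carries only a finite-dimensional space of regular functions.

Let $M$ be the centralizer of $S$ in $\GC$, a connected reductive group acting on $F$. For $x\in F$, the surjection $\gC\to T_xX$ remains surjective on $S$-invariants, so $\operatorname{Lie}M\to T_xF$ is onto. Thus every $M$-orbit in $F$ is open, and hence also closed. In particular, the space of regular functions on the orbit $M/(M\cap H)$ is finite-dimensional.

The group $M\cap H$ is a Cartan subgroup of $H$, so it has the form $S\times U$ with $U$ unipotent \cite[\S12.1]{Bor}. Every irreducible representation of $M/S$ has a nonzero $U$-fixed vector, and so contributes to $\C[M]^{S\times U}$. It follows that the connected reductive group $M/S$ has only finitely many irreducible representations. Hence $M=S$, and $S$ is a maximal torus of $\GC$.
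\end{proof}

The last criterion uses a completion of $X$ by homogeneous divisors. Such completions were classified by Akhiezer \cite{Ak}, but we need only their existence, which we derive in the proof.

\begin{prp}\label{prp:corank}
Suppose that $\fr h$ has corank at most one and that $H^\bullet(X,\OO)$ is finite-dimensional. Then $H$ is parabolic.
\end{prp}

\begin{proof}
Suppose that $X$ is not complete. Then $G$ has no open orbit in $X$, so by \eqref{eq:codim} the orbit of the base point is a real hypersurface.

Realize $X$ as an orbit in the projective space of a representation, take its closure, blow up the boundary, and resolve the singularities equivariantly \cite{Kol}. This gives a smooth projective $\GC$-variety $\overline X\supset X$ in which the complement of $X$ is a nonempty divisor $D$.

A compact connected group acting on a compact connected manifold with a hypersurface orbit has at most two orbits of codimension greater than one \cite{Mo}. All $G$-orbits in $D$ have real codimension at least two. So $D$ is the disjoint union of one or two $G$-orbits $D_i$. Each $D_i$ is a connected component of $D$, and therefore a flag variety of $\GC$.

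Write $D_1=\GC/P$, and write its normal bundle as $\mathcal N=\GC\times_P\C_{-\sigma}$. We have $\sigma\ne0$. Otherwise, by the slice theorem, all $G$-orbits near $D_1$ would have codimension two.

The inclusion $j\colon X\to\overline X$ is affine, so $H^\bullet(X,\OO)=H^\bullet(\overline X,j_*\OO_X)$. There is an exact sequence
\[
0\to\OO_{\overline X}\to j_*\OO_X\to\bigoplus_i\mathcal Q_i\to0,
\]
where $\mathcal Q_i$ is the sheaf of polar parts along $D_i$. Since $H^\bullet(\overline X,\OO)$ is finite-dimensional, so is $H^\bullet(\overline X,\mathcal Q_1)$.

The order of the pole defines an equivariant exhaustive filtration of $\mathcal Q_1$, with graded pieces $\mathcal N^k$ for $k\ge1$. By Theorem~\ref{thm:BK}, $H^\bullet(D_1,\mathcal N^k)$ is either zero or a single irreducible representation $V_{\lambda_k}^*$ with $|\lambda_k+\rho|=|k\sigma+\rho|$. The second alternative holds for all large $k$. Since $\sigma\ne0$, for large $k$ we also have $|k\sigma+\rho|\ne|l\sigma+\rho|$ for every positive integer $l\ne k$.

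Thus, for large $k$, the representation $V_{\lambda_k}^*$ occurs exactly once in the cohomology of all the graded pieces together. It cannot cancel in the long exact sequences, and it occurs in $H^\bullet(\overline X,\mathcal Q_1)$. So this space is infinite-dimensional, a contradiction.
\end{proof}

\section{Structures with finite-dimensional cohomology}\label{sec:end}

The \emph{algebraic hull} of $\fr v$ is the Lie algebra $\fr h$ of the smallest algebraic subgroup $H\subset\GC$ whose Lie algebra contains $\fr v$. The group $H$ is connected, and $[\fr h,\fr h]=[\fr v,\fr v]$ by a theorem of Chevalley \cite[Corollary~7.9]{Bor}. So $\fr v$ is an ideal of $\fr h$, and it is of parabolic type if $\fr h$ is parabolic.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (a)$\Rightarrow$(b) is clear. Proposition~\ref{prp:suff} gives (c)$\Rightarrow$(a) and \eqref{eq:formula}.

Assume (b), and let $\fr h$ be the algebraic hull of $\fr v$. By Lemma~\ref{lem:fourier}, each $E^p$ is almost acyclic for $\fr v$, and hence for $\fr h$. By Remark~\ref{rmk:filt} and induction on $p$, each $\Wedge^p(\gC/\fr h)^*$ is almost acyclic for $\fr h$. The vector bundle on $X=\GC/H$ associated with this module is $\Omega_X^p$. By Lemma~\ref{lem:sheaf} and Proposition~\ref{prp:hodge}, $H$ is parabolic. Thus $\fr v$ is of parabolic type, and (DC) follows from Proposition~\ref{prp:DC}.
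\end{proof}

Corollary~\ref{cor:ell} is now immediate from Theorem~\ref{thm:dec}.

\begin{proof}[Proof of Theorem~\ref{thm:row}]
By Proposition~\ref{prp:DC}, it is enough to show that $\fr v$ is of parabolic type. By Lemma~\ref{lem:fourier}, the trivial module is almost acyclic for $\fr v$. It is then almost acyclic for any subalgebra in which $\fr v$ is an ideal.

(i) Let $\fr c$ be a Cartan subalgebra normalizing $\fr v$, and put $\fr h=\fr v+\fr c$. This subalgebra is spanned by $\fr c$ and root spaces, so it is algebraic, and $[\fr h,\fr h]\subset\fr v$. It is parabolic by Lemma~\ref{lem:sheaf} and Proposition~\ref{prp:maxrank}.

(ii) The algebraic hull of $\fr v$ has corank at most one. It is parabolic by Lemma~\ref{lem:sheaf} and Proposition~\ref{prp:corank}.

(iii) Put $\fr f=(\fr v+\overline{\fr v})\cap\fr g$, and let $G'$ be the closure of the subgroup it generates. The finite-dimensional space $H^0(G,\fr v)$ contains $\Cinf(G/G')$, so $G'=G$. A subalgebra generating a dense subgroup contains $[\fr g,\fr g]$. Hence the sum $\fr v'$ of $\fr v$ and the center of $\gC$ is elliptic. By Theorem~\ref{thm:dec}, $\fr v'=\fr e'\oplus\fr k_\C\oplus\fr u\subset\fr p$ with $\fr e'+\overline{\fr e'}=\fr z_\C$. No root of $\fr u$ vanishes on $\fr z$, so none vanishes on $\fr e'$, and $[\fr e',\fr u]=\fr u$. Therefore
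\[
[\fr p,\fr p]=[\fr v',\fr v']=[\fr v,\fr v]\subset\fr v\subset\fr p .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cr1}]
A structure of type CR1 has corank one. Up to conjugation, it has the form
\[
\fr v=\fr a\oplus\C(t+x)\oplus\bigoplus_{\beta\in\Delta_+\setminus\{\alpha\}}\gC^\beta ,
\]
where $\alpha$ is a simple root, $0\ne x\in\gC^\alpha$, $0\ne t\in\fr t$, and $\fr a\subset\ker\alpha$ satisfies $\fr a\cap\fr t=0$ \cite{CK}. Since $t\notin\fr a$, the nilpotent elements of $[\gC,\gC]$ that lie in $\fr v$ form a space of dimension $|\Delta_+|-1$. A subalgebra of parabolic type contains the nilpotent radical of a Borel subalgebra, which has dimension $|\Delta_+|$. So $\fr v$ is not of parabolic type, and Theorem~\ref{thm:row}(ii) applies.
\end{proof}

\begin{rmk}\label{rmk:open}
In the proof of (b)$\Rightarrow$(c), the bidegrees with $p>0$ are used only to show that $H$ has maximal rank. Theorem~\ref{thm:row} would therefore hold for every $\fr v$ if finite-dimensionality of $H^\bullet(\GC/H,\OO)$ alone implied that $H$ contains a maximal torus of $\GC$. We have not proved this. Our results also concern all degrees $q$ together; they do not characterize the surjectivity of \eqref{eq:map} in a single degree.
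\end{rmk}

\begin{thebibliography}{JJNW}

\bibitem[Ak]{Ak} D.~N. Akhiezer, \emph{Equivariant completions of homogeneous algebraic varieties by homogeneous divisors}, Ann. Global Anal. Geom. \textbf{1} (1983), 49--78.

\bibitem[Ar]{Ar} G.~Ara\'ujo, \emph{Global regularity and solvability of left-invariant differential systems on compact Lie groups}, arXiv:1902.03060.

\bibitem[AFJR]{AFJR} G.~Ara\'ujo, I.~A. Ferra, M.~R. Jahnke and L.~F. Ragognette, \emph{Real involutive systems on compact Lie groups}, arXiv:2602.22210.

\bibitem[BCH]{BCH} S.~Berhanu, P.~D. Cordaro and J.~Hounie, \emph{An introduction to involutive structures}, Cambridge University Press, 2008.

\bibitem[Bor]{Bor} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem[Bot]{Bott} R.~Bott, \emph{Homogeneous vector bundles}, Ann. of Math. \textbf{66} (1957), 203--248.

\bibitem[CL]{CL} J.~B. Carrell and D.~I. Lieberman, \emph{Holomorphic vector fields and Kaehler manifolds}, Invent. Math. \textbf{21} (1973), 303--309.

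\bibitem[CK]{CK} J.-Y. Charbonnel and H.~Ouna\"ies Khalgui, \emph{Classification des structures CR invariantes pour les groupes de Lie compacts}, J. Lie Theory \textbf{14} (2004), 165--198.

\bibitem[CE]{CE} C.~Chevalley and S.~Eilenberg, \emph{Cohomology theory of Lie groups and Lie algebras}, Trans. Amer. Math. Soc. \textbf{63} (1948), 85--124.

\bibitem[DJ]{DJ} G.~Drei and M.~R. Jahnke, \emph{A decomposition theorem for elliptic structures of minimal rank on compact Lie groups and applications}, arXiv:2609.32335.

\bibitem[Ho]{Ho} G.~Hochschild, \emph{Cohomology of algebraic linear groups}, Illinois J. Math. \textbf{5} (1961), 492--519.

\bibitem[HS]{HS} G.~Hochschild and J.-P. Serre, \emph{Cohomology of Lie algebras}, Ann. of Math. \textbf{57} (1953), 591--603.

\bibitem[JJNW]{JJNW} H.~Jacobowitz, M.~R. Jahnke, V.~Novelli and K.~Wehler, \emph{Cohomology of CR structures on compact Lie groups}, arXiv:2606.12377.

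\bibitem[Ja1]{Ja1} M.~R. Jahnke, \emph{The cohomology of left-invariant elliptic involutive structures on compact Lie groups}, arXiv:1911.13200.

\bibitem[Ja2]{Ja2} M.~R. Jahnke, \emph{Closed elliptic structures on compact semisimple Lie groups}, 2026; result as quoted in \cite{DJ}.

\bibitem[Jan]{Jan} J.~C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., American Mathematical Society, 2003.

\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Princeton University Press, 2007.

\bibitem[Kos]{Kos} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961), 329--387.

\bibitem[Mo]{Mo} P.~S. Mostert, \emph{On a compact Lie group acting on a manifold}, Ann. of Math. \textbf{65} (1957), 447--455.

\bibitem[Pi]{Pi} H.~V. Pittie, \emph{The Dolbeault-cohomology ring of a compact, even-dimensional Lie group}, Proc. Indian Acad. Sci. Math. Sci. \textbf{98} (1988), 117--152.

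\bibitem[Ti]{Ti} J.~Tits, \emph{Espaces homog\`enes complexes compacts}, Comment. Math. Helv. \textbf{37} (1962), 111--120.

\bibitem[Wa]{Wa} H.-C. Wang, \emph{Closed manifolds with homogeneous complex structure}, Amer. J. Math. \textbf{76} (1954), 1--32.

\end{thebibliography}

\end{document}
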